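\documentclass{ws-mpla}
\usepackage[super]{cite}
\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\catchline{}{}{}{}{}

\title{Nonlinear limits on the formation of Large Scale Structure\\
in the absence of Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The cosmological argument for Dark Matter (DM) rests on the linear law of
growth of density fluctuations. We replace this law by an inequality for the
full nonlinear Newtonian dynamics of cold matter. It holds for any expansion
history, for any amplitude and statistics of irrotational initial
perturbations, and after shell crossing. It bounds the mass in dense regions
and the collapsed mass fraction by an explicit one-point average of the
initial data. The resulting bound on the mean absolute density contrast is
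optimal in a finite range of amplitudes. For Gaussian fluctuations with linear
dispersion $0.1$, the usual estimate without DM, less than $0.5\%$ of
collisionless matter passes through a caustic. For a gas the inequality has one
additional term, proportional to the volume of the shocked gas.
\end{abstract}

\ccode{PACS Nos.: 95.35.+d, 98.65.Dx, 98.80.-k}

Among the arguments for dark matter (DM), the comparison of the Large Scale
Structure (LSS) with the anisotropy of the cosmic microwave background (CMB)
has a special place, since it points to a nonbaryonic component. Radiation
pressure keeps baryonic fluctuations at a level of about $10^{-4}$ until
recombination. Growth proportional to the scale factor $a$ brings them to about
$0.1$ today, while LSS is associated with $\delta\rho/\rho\sim1$. This is the
form in which Khlopov\cite{Khlopov} gives the argument, and it motivates the
requirement that DM candidates decouple early from the plasma.
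\\

The argument uses linear theory to draw a conclusion about nonlinear objects,
and so do its detailed versions\cite{GMS,Dodelson,Pardo}. A small dispersion
does not prevent rare regions from collapsing, and linear theory cannot tell
how much matter their gravity then affects. The convergence theorems of
Lagrangian perturbation theory\cite{ZF,RVF} need smallness in a strong norm and
stop before the first shell crossing. Later stages are treated by expansions
near the first crossings, by effective descriptions or by
simulations\cite{Rampf}. Collapsed fractions are estimated with the
Press--Schechter ansatz and its extensions\cite{PS,SBW}.
\\

The closest exact result is the collapse theorem of Bertschinger and
Jain\cite{BJ}: an irrotational element collapses at least as fast as a uniform
sphere with the same initial density and velocity divergence. It limits the
amount of collapse from \emph{below}, whereas the argument for DM needs a limit
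from \emph{above}. We show that conservation of volume turns one into the
other. Uncollapsed matter has to fill space, and none of its elements expands
faster than the corresponding sphere, so a definite mass must remain
uncollapsed. To our knowledge no such upper limit, valid without symmetry, at
any amplitude and after shell crossing, has been published. Related volume
counts have served as consistency checks of approximations\cite{SBW,Scherrer}.
\\

We work in comoving coordinates in a periodic cube of arbitrary size, whose
side is taken as the unit of length. A prime denotes the derivative with respect
to the time $\tau$, where $d\tau=dt/a^2$ and $\tau=0$ at recombination.
Densities are measured in units of the mean matter density $\bar\rho$. The
initial density $\rho_*>0$ and the initial velocity potential $S_*$ are
arbitrary smooth periodic functions with $\int\rho_*\,dq=1$. We write
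$\av{g}=\int g\rho_*\,dq$ for the mass average and $g_+=\max(g,0)$. The element
with initial position $q$ obeys
\begin{equation}
X''=-\nabla\Phi(\tau,X),\quad X(0,q)=q,\quad X'(0,q)=\nabla S_*(q),\quad
\Delta\Phi=\kappa\,(r-1).
\label{motion}
\end{equation}
The density $\rho(\tau)$ is the image of $\rho_*dq$ under $X(\tau,\cdot)$, and
the source $r\ge0$ is specified below. The background enters only through
$\kappa=4\pi G\bar\rho a^4$, which may be any smooth nonnegative function on an
interval $[0,T]$. We fix a time $0<\tau<T$. The specific volume of an element is
$w=\rho_*^{-1}\det(\partial X/\partial q)$.
\\

Three descriptions of the nonlinear stage will be covered.
\begin{itemize}
\item[(A)] \emph{Collisionless matter with vanishing softening.} Here
$r=\eta_\epsilon*\rho$, where $\eta_\epsilon(x)=\epsilon^{-3}\eta(x/\epsilon)$
and $\eta$ is a smooth compactly supported probability density. The pair force
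is smooth, so a unique solution exists for all times\cite{Dobrushin}. We let
$\epsilon\to0$. The collapsed fraction $f$ is the mass of the elements that
have met a caustic, $w=0$, by the time $\tau$.
\item[(B)] \emph{Collisionless matter without softening.} Here $r=\rho$. We
consider any solution on $[0,T]$ for which $\nabla\Phi$ is continuous and
determines the trajectory uniquely for almost every $q$. Unbounded densities and
any number of streams are allowed.
\item[(C)] \emph{Gas.} An element is pristine if, throughout $[0,\tau]$, the
flow near it is a smooth solution of Eq.~(\ref{motion}) with $r=\rho$ and
$w>0$. Nothing is assumed about the remaining matter, which may shock, cool and
form stars. Its mass is $f$, and $v$ is the volume not covered by pristine gas
at the time $\tau$.
\end{itemize}

The amount of structure is measured by the mass in excess of a density level
$c>0$,
\begin{equation}
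\M_c[\rho]=\sup_{\Omega}\,\{\rho(\Omega)-c\,|\Omega|\}=\int(\rho-c)_+\,dx .
\label{excess}
\end{equation}
Here $\rho(\Omega)$ and $|\Omega|$ are the mass and volume of a region, and a
singular part of $\rho$ counts in full. In particular $2\M_1=\int|\rho-1|\,dx$.
Regions in Eq.~(\ref{excess}) can be replaced by continuous weights with values
in $[0,1]$. Therefore an upper bound on $\M_c$ survives weak limits and smoothing
on any scale.
\\

To each element we assign the uniform sphere with the same initial data,
\begin{equation}
Y''=\frac{\kappa}{3}\left(Y-Y^{-2}\right),\qquad Y(0)=\rho_*^{-1/3},\qquad
Y'(0)=\tfrac13\rho_*^{-1/3}\Delta S_* .
\label{sphere}
\end{equation}
Its specific volume is $W=Y^3$, and we put $W=0$ once $Y$ has reached zero.
The quantity
\begin{equation}
B(c)=1-c+\av{(cW(\tau)-1)_+}
\label{B}
\end{equation}
depends on the data only through the one-point distribution of $\rho_*$ and
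$\Delta S_*$. Our main result is the following.
\\

\noindent{\bf Theorem 1.} {\it For every $c>0$,}
\begin{align}
\limsup_{\epsilon\to0}\,\max\{f,\M_c[\rho(\tau)]\}&\le B(c)
&&\text{\it in case (A)},\label{mainA}\\
\M_c[\rho(\tau)]&\le B(c) &&\text{\it in case (B)},\label{mainB}\\
\max\{f,\M_c[\rho(\tau)]\}&\le B(c)+cv &&\text{\it in case (C)}.\label{mainC}
\end{align}

We begin the proof with the count of volume. Let $U$ be a set of elements with
$w(\tau)>0$ whose positions cover all but a volume $v$. Let $m\le\rho$ be the
density that they produce. Since $m(X)\ge1/w$ on $U$, a change of variables
gives $\int(c-m)_+dx\le cv+\av{(cw-1)_+\one_U}$. Both $1-\av{\one_U}$ and
$\M_c[\rho]$ are at most $1-\int\min(m,c)\,dx$, and $\min(m,c)=c-(c-m)_+$. Thus
\begin{equation}
\max\{1-\av{\one_U},\M_c[\rho]\}\le B(c)+cv+c\av{(w-W)_+\one_U}.
\label{count}
\end{equation}
It remains to choose $U$ and to remove the last term.
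\\

Next we follow one element for as long as $w>0$. The matrix
$J=\partial X/\partial q$ obeys $J''=-(\nabla^2\Phi)J$, where $\nabla^2$ denotes
the Hessian. Hence $\Theta=J'J^{-1}$ satisfies $\Theta'+\Theta^2=-\nabla^2\Phi$
with $\Theta(0)=\nabla^2S_*$, and is symmetric. We have
${\rm tr}\,\Theta=w'/w$ and ${\rm tr}\,\Theta^2\ge({\rm tr}\,\Theta)^2/3$. For
$y=w^{1/3}$ this gives the Raychaudhuri inequalities, as in Ref.~\citen{BJ},
\begin{equation}
y''\le\frac\kappa3\,y\,(1-r),\qquad
\frac{w'}{w}\le\lambda\equiv\max\Delta S_*+\int_0^T\kappa\,ds .
\label{Ray}
\end{equation}
The second one also holds for $W$, so $w$ and $W$ are bounded above by a
constant that depends only on the data and on $\kappa$.
\\

To avoid the singularity of the sphere, fix $N>\max\rho_*$ and let $\tau_N(q)$
be the first time, if any, at which $W=1/N$. Put $V(s)=W(s)$ up to $\tau_N$ and
$V(s)=e^{\lambda(s-\tau_N)}/N$ afterwards. Then
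\begin{equation}
1/N\le V\le W+e^{\lambda T}/N .
\label{V}
\end{equation}
We claim that
\begin{equation}
(w-V)_+(\tau)\le C_N\int_0^\tau w\,\big(V^{-1}-r(s,X)\big)_+\,ds ,
\label{compare}
\end{equation}
where $C_N$ denotes constants independent of $q$ and of the potential.

Indeed, $y$ and $Y$ have the same initial data. Up to $\tau_N$,
Eqs.~(\ref{sphere}) and (\ref{Ray}) give
\[
\big(Y^2(y/Y)'\big)'=y''Y-yY''\le\frac{\kappa}{3}\,yY\,(V^{-1}-r).
\]
On this interval $Y$ is bounded above and below, so two integrations yield
$(y-Y)_+(\tau)\le C_N\int_0^\tau y\,(V^{-1}-r)_+ds$. We now use
$(w-V)_+\le3y^2(y-Y)_+$ and $y(\tau)\le e^{\lambda T/3}y(s)$. This proves
Eq.~(\ref{compare}) for $\tau\le\tau_N$. At later times it follows from
$(w-V)(\tau)\le e^{\lambda(\tau-\tau_N)}(w-V)(\tau_N)$, a consequence of
Eq.~(\ref{Ray}).
\\

This settles the case of a gas. Along a pristine trajectory $r\ge1/w$, so the
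integrand in Eq.~(\ref{compare}) is at most $N(w-V)_+$. Gronwall's lemma gives
$w\le V$, and $N\to\infty$ gives $w\le W$. Taking for $U$ the pristine elements
in Eq.~(\ref{count}), we obtain Eq.~(\ref{mainC}).
\\

For collisionless matter we show that the elements which have never met a
caustic cover all of space, even where other streams pass through them. As in
the adhesion model\cite{GSS}, we select trajectories by least action, but here in
the true potential. Let $\Phi$ be any potential with $\Delta\Phi\ge-\kappa$ that
is continuous in $(s,x)$ together with all its space derivatives, and put
\begin{equation}
S(s,x)=\min_{\gamma(s)=x}\Big\{S_*(\gamma(0))+
\int_0^s\big(\tfrac12|\gamma'|^2-\Phi(s_1,\gamma)\big)\,ds_1\Big\}.
\label{action}
\end{equation}
A minimizing path exists by the direct method. Its initial point is free, so
$\gamma'(0)=\nabla S_*(\gamma(0))$, and it is one of the trajectories $X(\cdot,q)$.
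Its restrictions to shorter intervals $[0,s_0]$ are again minimizing.

Such a path has $w>0$ at all times $s_0<s$. This is Jacobi's condition. If
$J(s_0)\xi=0$ with $\xi\ne0$, consider the variation equal to $J\xi$ before $s_0$
and to zero afterwards. Its second variation vanishes, so it minimizes this
nonnegative quadratic form and must be continuously differentiable. This is
impossible, because $J'(s_0)\xi\ne0$ by uniqueness for the equation of $J\xi$.
\\

Let $U_s$ be the set of elements whose trajectory is minimizing on $[0,s]$ and
has $w(s)>0$. These sets decrease with $s$, and their elements have met no
caustic. A rigid translation of a minimizing path shows that $S(s,\cdot)$ is
Lipschitz, and that it is touched from above at $x=\gamma(s)$ by a smooth
function with gradient $\gamma'(s)$. Wherever $S(s,\cdot)$ is differentiable,
the final velocity, and with it the path, is therefore unique. The points reached
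with $w(s)=0$ have zero volume by Sard's theorem. Thus almost every $x$ is
occupied by exactly one element $q_s(x)$ of $U_s$, and
\begin{equation}
\int g(q_s(x))\,dx=\av{g\,w(s)\one_{U_s}},\qquad \av{w(s)\one_{U_s}}=1 .
\label{cover}
\end{equation}
We can therefore use Eq.~(\ref{count}) with $U=U_\tau$ and $v=0$.
\\

One difficulty remains. With softening an element does not feel its own
density, so $r\ge1/w$ may fail, and there is no bound on the tidal field that is
uniform in $\epsilon$. We need to know that the elements of $U_\tau$ are not
mixed on small scales.
\\

\noindent{\bf Lemma.} {\it For every bounded measurable $g$ and every
$0<\tau<T$,
\begin{equation}
\int\big|g(q_\tau(x+h))-g(q_\tau(x))\big|\,dx\to0\qquad\text{as } h\to0,
\label{nomix}
\end{equation}
uniformly over all the potentials admitted in Eq.~(\ref{action}).}
\\

To prove it, fix $0<\ell<\min(1,T-\tau)$ and $0<s\le\tau$, and write
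$u=S(s,\cdot)$. Let $P_z=e^{z\Delta}$. This is the average over Gaussian shifts
$h$ with mean $|h|^2$ equal to $6z$, and we denote its kernel by $p_z$. We have
$P_z\Phi\ge\Phi-\kappa z$ and $P_zS_*\le S_*+z\max\Delta S_*$. Translating a
minimizing path rigidly and averaging over $h$ gives $P_zu\le u+\lambda z$.
Hence $n=\lambda-\Delta u$ is a nonnegative measure, of total mass $\lambda$.

Now let $x=\gamma(s)$, where $\gamma$ is the trajectory of an element of
$U_{\tau+\ell}$. Follow an optimal path to $x+h$ up to the time $s$, and then
follow $\gamma$ displaced by an amount that decreases linearly from $h$ to zero
at the time $\tau+\ell$. The action of this path is not less than that of
$\gamma$. Thus $u$ is also touched from below at $x$ by a smooth function, so it
is differentiable there and $\nabla u(x)=\gamma'(s)$. Averaging the same
comparison over $h$ gives $P_zu(x)\ge u(x)-(\lambda+3/\ell)z$. Consequently
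\[
\int_0^zP_{z_1}n(x)\,dz_1=u(x)+\lambda z-P_zu(x)\le Kz,\qquad K=2\lambda+3/\ell .
\]
Since $p_z\le2^{3/2}p_{z_1}$ for $z\le z_1\le2z$, it follows that
\begin{equation}
P_zn(x)\le CK\qquad\text{for all } z>0,
\label{maximal}
\end{equation}
where $C$ denotes numerical constants.

As $u$ is Lipschitz and differentiable at $x$, we have
$\nabla P_zu(x)\to\nabla u(x)$ for $z\to0$. Therefore
\[
\nabla u(x)=\nabla P_1u(x)+\int_0^1\nabla P_zn(x)\,dz .
\]
The nonzero Fourier modes of $\Delta u$ are bounded by $\lambda$, so
$|\nabla^2P_1u|\le C\lambda$. The Gaussian kernel satisfies
$|\nabla p_z|\le Cz^{-1/2}p_{2z}$, and
$|\nabla^2p_z(\cdot+h)|\le Cz^{-1}p_{2z}$ for $|h|^2\le z$. Take two elements of
$U_{\tau+\ell}$, at a distance $d=d(s)<1$ in the periodic cube. Splitting the
integral at $z=d^2$ and using Eq.~(\ref{maximal}) at both points, we bound their
relative velocity and obtain
\begin{equation}
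|d'|\le CK\Big(d+\int_0^{d^2}\frac{dz}{\sqrt z}+d\int_{d^2}^1\frac{dz}{z}\Big)
\le CK\,d\,\ln\frac ed .
\label{loglip}
\end{equation}
Integration gives $d(0)\le e\,d(\tau)^\alpha$ with $\alpha=e^{-CKT}$.

By Eqs.~(\ref{Ray}) and (\ref{cover}), the elements of $U_{\tau+\ell}$ cover at
the time $\tau$ a volume of at least $e^{-\lambda\ell}\ge1-\lambda\ell$. If $g$
has a modulus of continuity $\omega$, the integral in Eq.~(\ref{nomix}) is
therefore at most $\omega(e|h|^\alpha)+4\lambda\ell\max|g|$. We let first
$h\to0$ and then $\ell\to0$. A general $g$ is approximated in the mean by
continuous functions. The error is uniformly small by Eq.~(\ref{cover}), because
$w$ is bounded above. The Lemma is proved.
\\

We can now complete case (A). Put
\[
E_\epsilon(s)=\av{(w-V)_+\one_{U_s}},\qquad
b(s,x)=\frac1{V(s,q_s(x))},\qquad m(s,x)=\frac1{w(s,q_s(x))}.
\]
Then $0<b\le N$ and $m\le\rho$. Averaging Eq.~(\ref{compare}) over
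$U_\tau\subset U_s$ and using Eq.~(\ref{cover}), we find
\begin{equation}
E_\epsilon(\tau)\le C_N\int_0^\tau\!\!\int(b-r)_+\,dx\,ds .
\label{E}
\end{equation}
Equation (\ref{cover}) also gives
$\int(b-m)_+dx=\av{(w/V-1)_+\one_{U_s}}\le NE_\epsilon(s)$. Since
$r\ge\eta_\epsilon*m\ge\eta_\epsilon*b-\eta_\epsilon*(b-m)_+$, we have
\[
\int(b-r)_+\,dx\le\|b-\eta_\epsilon*b\|_{L^1}+NE_\epsilon(s).
\]
The first term is at most $2N$. It tends to zero for each $s$ by the Lemma,
applied to $g=1/V(s,\cdot)$, which does not depend on $\epsilon$. Dominated
convergence and Gronwall's lemma give $E_\epsilon(\tau)\to0$. Letting
$N\to\infty$ in Eq.~(\ref{V}), we conclude that
\begin{equation}
\av{(w-W)_+\one_{U_\tau}}\to0\qquad\text{as }\epsilon\to0 .
\label{limit}
\end{equation}
Since $f\le1-\av{\one_{U_\tau}}$, Eq.~(\ref{mainA}) follows from
Eq.~(\ref{count}).
\\

In case (B) we apply the same construction to the motion in the potentials
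$\eta_\epsilon*\Phi$, for a sequence $\epsilon\to0$. Their source is
$r=\eta_\epsilon*\rho$, where $\rho$ is the true density. By the
Arzel\`a--Ascoli theorem and the assumed uniqueness, almost every trajectory
converges to the true one. Hence the transported densities $\rho_\epsilon\ge m$
converge weakly to $\rho$.

Let $\bar E=\limsup E_\epsilon$ and fix $s$. By the Lemma and the
Kolmogorov--Riesz criterion, any subsequence has a further one along which
$b\to b_0$ in $L^1$ and the bounded functions $(b-m)_+$ converge weakly to some
$e_0\ge0$. Then $\rho\ge b_0-e_0$ and $\int e_0\,dx\le N\bar E(s)$, so
\[
\int(b-r)_+dx\le\|b-\eta_\epsilon*b_0\|_{L^1}+N\bar E(s),
\]
and the first term tends to zero. Equation (\ref{E}) and Fatou's lemma give
$\bar E(\tau)\le NC_N\int_0^\tau\bar E\,ds$, so $\bar E=0$. Thus
Eq.~(\ref{limit}) holds again, and $\limsup\M_c[\rho_\epsilon]\le B(c)$. This
bound survives the weak limit, which proves Eq.~(\ref{mainB}) and completes the
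proof of Theorem~1.
\\

For applications the sphere can be eliminated in favor of linear theory. Let
$\delta_L$ solve the linear growth equation $\delta_L''=\kappa\delta_L$ with
$\delta_L(0)=3(1-Y(0))$ and $\delta_L'(0)=-3Y'(0)$. To first order in the
perturbation at recombination these are the usual data, $\rho_*-1$ and
$-\Delta S_*$. The inequality $2Y+Y^{-2}\ge3$ gives $Y''\le\kappa(Y-1)$. Thus
$Z=Y-1+\delta_L/3$ has zero initial data and obeys $Z''\le\kappa Z$, so that
$Z\le0$. For every expansion history, therefore,
\begin{equation}
W\le\bar W\equiv(1-\delta_L/3)_+^3 .
\label{cubic}
\end{equation}
With $\delta_-=(-\delta_L)_+$, the choice $c=1$ gives
\begin{equation}
B(1)\le\av{\delta_-+\tfrac13\delta_-^2+\tfrac1{27}\delta_-^3}.
\label{B1}
\end{equation}
For a threshold $\delta_c<3$, the choice $c=(1-\delta_c/3)^{-3}$ gives
\begin{equation}
B(c)+cv\le{\rm Prob}(\delta_L\ge\delta_c)
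\qquad\text{whenever}\qquad
\av{\bar W\,\one_{\delta_L<\delta_c}}\le1-v ,
\label{PSbound}
\end{equation}
where the probability is weighted by mass. This is a proved upper bound of the
Press--Schechter form, with a threshold fixed by volume rather than by a collapse
time. For a gas it bounds $f$. For collisionless matter it bounds the mass of any
region of volume $v$, by Eq.~(\ref{excess}), and with $v=0$ it bounds the limiting
value of $f$.
\\

The function $B$ cannot be lowered in general. If $\rho_*=1$, then
$\delta_L(\tau)=-D(\tau)\Delta S_*$, where $D''=\kappa D$, $D(0)=0$ and
$D'(0)=1$. In this case $W$ is a function of $\delta_L(\tau)$, and $B$ is
determined by its distribution.
\\

\noindent{\bf Theorem 2.} {\it Let $\kappa$ be arbitrary, and let $\mathcal P$ be
any distribution with zero mean supported in $[-d_-,d_+]$, where $d_-+d_+<1$.
There is a sequence of smooth single-stream solutions on $[0,\tau]$ with
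$\rho_*=1$ such that $\delta_L(\tau)$ takes values in this interval, its
distribution tends to $\mathcal P$, and $\M_c[\rho(\tau)]$ tends to the value of
$B(c)$ for $\mathcal P$, simultaneously for all $0<c\le1$.}
\\

The proof uses a Swiss cheese of compensated voids. The distribution
$\mathcal P$ is a limit of finite mixtures of an atom at zero and of two-point
distributions with zero mean. Each of the latter is realized in a ball by a
uniform underdense core and a uniform overdense shell. We smooth this profile
$\delta(R)$ of $\delta_L(\tau)$ in thin layers, keeping its range, its zero mean
and its single change of sign, and make it vanish near the boundary. Then $S_*$
can be taken to vanish outside the ball, and by Newton's theorem disjoint balls do
not interact. By the Vitali covering theorem, finitely many disjoint balls fill all
but an arbitrarily small volume, in proportions arbitrarily close to those of the
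mixture.

Let $\bar\delta(R)\in[-d_-,0]$ be the mean of $\delta$ inside the initial radius
$R$. The shell moves to the radius $R\,Y(s;\bar\delta)$, where $Y\ge1$ solves
Eq.~(\ref{sphere}) with $Y(0)=1$ and $Y'(0)=-\bar\delta/(3D(\tau))$. The function
$\zeta=-3\,\partial Y/\partial\bar\delta$ obeys
\[
\zeta''=\tfrac13\kappa\,(1+2Y^{-3})\,\zeta,\qquad\zeta(0)=0,\qquad
\zeta'(0)=1/D(\tau).
\]
The coefficient lies between $0$ and $\kappa$, so
$0\le\zeta(s)\le D(s)/D(\tau)\le1$. Using
$R\,d\bar\delta/dR=3(\delta-\bar\delta)$, we find
\[
\partial_R(RY)=Y-(\delta-\bar\delta)\zeta\ge1-d_--d_+>0 .
\]
Thus shells do not cross and the solution is smooth. In the cores $w=W$. For
$c\le1$, Eq.~(\ref{cubic}) shows that $(cW-1)_+$ vanishes where $\delta_L\ge0$,
that is, everywhere outside the cores and the thin layers. Since $w\le W$, so does
$(cw-1)_+$. Hence $\M_c=1-c+\av{(cw-1)_+}$ tends to $B(c)$, which proves
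Theorem~2.
\\

The bound on the collapsed mass is attained asymptotically by rare pancakes. Take
plane-symmetric data with $\rho_*=1$ and $\delta_L(\tau)=1$ in a slab of small mass
$p$. Outside it let $-2p\le\delta_L<1$, with edges so thin that
$\av{\delta_-}=\av{(\delta_L)_+}\le p+p^2$. The Zel'dovich
solution\cite{Zeldovich} $X=q+D\nabla S_*$ is exact until the time $\tau$, when the
slab reaches zero thickness. Then $f=p$ and $v=0$, while Eq.~(\ref{B1}) gives
$B(1)\le p+O(p^2)$.
\\

We return to the Universe without DM. Our inequalities hold for each realization
and can be averaged over an ensemble, by Fatou's lemma in case (A). Suppose that
the one-point distribution of $\delta_L(\tau)$ is Gaussian, with zero mean and
unsmoothed dispersion $\sigma$. For collisionless matter Eq.~(\ref{B1}) gives, in
the ensemble mean,
\begin{equation}
\int|\rho-1|\,dx\le2B(1)\le\sqrt{\frac2\pi}\,\sigma
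\Big(1+\frac{2\sigma^2}{27}\Big)+\frac{\sigma^2}{3}.
\label{gauss}
\end{equation}
The leading term is exactly the linear value. At $\sigma=0.1$ all nonlinear
effects together can raise it by less than $5\%$.

Put $\delta_c=\nu\sigma<3$, $\varphi(\nu)=e^{-\nu^2/2}/\sqrt{2\pi}$ and
$Q(\nu)=\int_\nu^\infty\varphi$. The bound (\ref{PSbound}) equals $Q(\nu)$, and its
condition becomes $I\le1-v$, where
\begin{equation}
I=1-Q+\sigma\varphi+\frac{\sigma^2}{3}(1-Q-\nu\varphi)
+\frac{\sigma^3}{27}(\nu^2+2)\varphi .
\label{I}
\end{equation}
At fixed $\nu$ this increases with $\sigma$. Direct substitution gives
\[
\begin{array}{cccc}
\sigma&\nu&I&Q(\nu)\\ \hline
0.10&2.60&0.9999&0.0047\\
0.20&2.00&0.9997&0.023\\
0.48&0.92&0.9943&0.179
\end{array}
\]
In particular, at $\sigma=0.1$ less than $0.5\%$ of collisionless matter has
passed through a caustic.
\\

About $18\%$ of the baryons are found in collapsed systems\cite{Shull}. We take
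these to be at least a hundred times denser than the mean, so that they occupy
less than $0.002$ of the volume. In the collisionless description the last row
then requires $\sigma>0.48$. For a gas, suppose that the rest of the shocked
matter is on average not underdense, so that $f-v>0.178$. Then
$f-v\le B(1)$ and the last inequality in Eq.~(\ref{gauss}) require $\sigma>0.38$,
whatever the cooling and star formation.

These limits can be carried back to recombination. Assume only that the smooth
components and curvature do not reduce the expansion rate, that is,
$H\ge H_m\equiv(8\pi G\bar\rho/3)^{1/2}$. The linear system reads
\[
\frac{d\delta_L}{da}=\frac{\delta_L'}{a^3H},\qquad
\frac{d\delta_L'}{da}=\frac{\kappa\,\delta_L}{a^3H},
\]
where $\kappa\propto a$ does not depend on $H$. Every term in the iterative series
for its propagator is nonnegative and is largest for $H=H_m$. With
$A=a/a_{\rm rec}$, the coefficients of the initial values of $\delta_L$ and of
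$H_m^{-1}d\delta_L/dt$ are therefore at most $(3A+2A^{-3/2})/5$ and
$2(A-A^{-3/2})/5$. Their sum is $A$. Hence $\sigma\le A\sigma_*$, where $\sigma_*$
is the larger of the root mean squares of these two initial quantities. For
$A=1100$ we obtain
\begin{equation}
\sigma_*>4.3\times10^{-4}\ \ \text{(collisionless)},\qquad
\sigma_*>3.4\times10^{-4}\ \ \text{(gas)}.
\label{final}
\end{equation}
These thresholds replace the criterion $\delta\rho/\rho\sim1$. They are to be
compared with the usual order of magnitude $10^{-4}$ for
baryons\cite{Khlopov,Dodelson}. The value of $\sigma$ in a specific model,
including the contribution of acoustic velocities, is a linear input that we have
not recomputed. The limits apply unchanged if a dark component shares the flow of
the baryons, as does strictly symmetric mirror matter with identical initial
perturbations.
\\

Theorem~1 also has content for cold DM itself, where $\sigma\gg1$. Equations
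(\ref{cover}) and (\ref{limit}) give $\liminf\av{W\one_{U_\tau}}\ge1$. By the
Cauchy--Schwarz inequality, a mass fraction of at least $1/\av{W^2}$ has met no
caustic in the limit $\epsilon\to0$, however large the amplitude.

As an illustration only, take $\sigma=23.8$, the value used for a WIMP in
Ref.~\citen{SBW}, neglect baryons, and use the Einstein--de Sitter asymptotics
$W\simeq(20|\delta_L|/27)^{3/2}$ for deep voids. The elements with
$\delta_L<-2.8\sigma$ are then just sufficient to fill space, so at least about
$0.2\%$ of the mass is uncollapsed. The excursion set estimate of
Ref.~\citen{SBW} is $0.3\%$, which suggests that the bound is close to the truth in
the strongly nonlinear regime.
\\

Our results assume Newtonian gravity for the perturbations and a potential initial
velocity, and they neglect pressure in the unshocked gas. They give no restriction
if explosions fill nearly all of space with shocked gas, as in the scenario of
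Ref.~\citen{OC}, since $v$ is then close to one. Nor do we claim that the bound on
$f$ is optimal for Gaussian fields of small amplitude. Within these assumptions,
nonlinear evolution cannot make up for fluctuations below the thresholds
(\ref{final}), and the formation of LSS requires a component that was already more
strongly perturbed at recombination.

\section*{Acknowledgments}
Several tools used here come from geometry and the calculus of variations. Volume
comparison along optimal paths is the method of the Bishop--Gromov theorem and of
its Lorentzian versions\cite{TG}. The estimate (\ref{loglip}) is a relative of
Mather's graph theorem\cite{Mather}. Loeper\cite{Loeper} proved an estimate of the
same form for the single-stream, bounded-density solutions of the cosmological
reconstruction problem. The use of one-sided Laplacian bounds and of the heat flow
along optimal paths follows ideas of Refs.~\citen{CN,GM}.

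\end{document}
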